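\documentclass{article}
\usepackage{amsmath,amssymb}
\title{On the drift of random walks on orderable solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group with word length $l$. We call a
probability measure $\mu$ on $G$ {\it admissible} if it is symmetric and
its support is a finite generating set. Let $W_n$ be the product of $n$
independent steps with law $\mu$. The {\it drift} of the walk is
$$L_n=\E l(W_n),$$
and $H_n$ denotes the entropy of $W_n$. We write $f\asymp g$ if the ratio
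of $f$ and $g$ stays between two positive constants.

The problem of describing the possible drift functions goes back to
Vershik. On an infinite group $L_n\ge c\sqrt n$ (Lee and Peres \cite{LP}).
Erschler \cite{Er} obtained $L_n\asymp n^{1-2^{-k}}$ for a certain simple
random walk on an iterated wreath product of $k$ copies of $\Z$.
These groups are solvable and left-orderable, and so torsion-free.
Later Amir and Vir\'ag \cite{AV} obtained all exponents in $[3/4,1)$, and
Brieussel \cite{Br} obtained all upper exponents in $[1/2,1]$.
Brieussel and Zheng \cite{BZ} realized, for a suitable measure on a
solvable group, every $f$ such that $f(n)/\sqrt n$ and $n/f(n)$ are
non-decreasing. All these later constructions rely on finite subgroups.
We know of no earlier torsion-free example with an exponent other than
$1-2^{-k}$ or $1$.

We show that torsion is not needed. Let $f$ be the drift of an admissible
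random walk on an arbitrary group, or any non-decreasing concave function,
and suppose that $f(n)\ge c\sqrt n(\ln n)^{3/2}$. We construct a finitely
generated {\it left-orderable solvable} group, of derived length at most
$5$, such that
$$L_n\asymp H_n\asymp f(n)\qquad\mbox{for {\it every} admissible measure.}$$
The ratio $f(n)/\sqrt n$ need not be monotone. In particular, every
$n^\beta$ with $1/2\le\beta\le1$ is the drift of a left-orderable solvable
group, whatever the measure. We do not know whether the lower bound on $f$
can be replaced by $f(n)\ge c\sqrt n$.

Our groups are diagonal products of wreath products with generators placed
far apart, a scheme due to Brieussel \cite{Br} and Brieussel and Zheng
\cite{BZ}. Le Boudec and Matte Bon \cite{LM} made a group of this kind
torsion-free by using infinite dihedral lamps; see also \cite{JK}.
Every finite solvable group is a quotient of a left-orderable virtually
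abelian group \cite[Lemma 3.9]{KR}. The main new point here is a family of
such covers in which the infinite part costs little word length
(Lemma \ref{length}).

Below, $c$ and $C$ are positive constants. They may depend on $\mu$ and
$f$, but not on $n$ or on the parameters $k,m,s$ of the construction.
We denote by $\lambda$ the maximal length of an element of the support of
$\mu$.

\section{Auxiliary statements about random walks}

The lemmas of this section are standard.

\begin{lemma}\label{general}
Let $\mu$ be an admissible measure on an infinite group. Then $L_n$ is
equivalent to a non-decreasing concave function, $H_n\le CL_n$, and
$H_n\ge\frac12\min(1,n/N)H_N$ for all $n,N\ge1$.
\end{lemma}
\pf We have $L_n\ge 1-\max\mu>0$. Let $j\le n$. Compare two independent
copies of $W_j$ with an independent copy of $W_{n-j}$. The triangle
inequality gives $L_{2j}\le2L_n$, as in \cite{LP}. Hence
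$\bar L_n=\max_{j\le n}L_j\asymp L_n$. Since $\bar L$ is non-decreasing and
subadditive, the concave function $x\mapsto\inf_n(1+x/n)\bar L_n$ lies
between $\bar L$ and $2\bar L$ at positive integers.

Balls grow at most exponentially, so $H_n\le C(L_n+1)\le CL_n$. The last
claim holds because $H_n$ is non-decreasing and subadditive.

\begin{lemma}\label{scales}
Let $f$ be a non-negative non-decreasing concave function on $[0,\infty)$
with $f(x)/\sqrt x\to\infty$ and $f(x)/x\to0$. There are powers of two
$k_s$ with $k_{s+1}\ge8k_s$, and positive multiples $m_s$ of $6$, such that
for $h_s=k_sm_s2^{m_s}$ and all large $n$
$$\sum_s\min(n/k_s,h_s)\le Cf(n),\qquad \max_s\min(n/k_s,h_s)\ge cf(n).$$
\end{lemma}
\pf We discretize $f$ in the usual way (compare \cite[Appendix B]{BZ}).
Both $f$ and $g(x)=x/f(x)$ are continuous, non-decreasing and unbounded on
$(0,\infty)$. Take $x_1$ such that $g(x)\ge1$ and $f(x)\ge384g(x)$ for
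$x\ge x_1$. Let $x_{s+1}$ be the first point where both $f\ge16f(x_s)$ and
$g\ge16g(x_s)$. Let $k_s$ be the largest power of two not exceeding
$g(x_s)$. Let $m_s$ be the largest multiple of $6$ with $h_s\le f(x_s)$.
Then $k_{s+1}\ge8k_s$, $m_s\ge6$ and $h_s\ge f(x_s)/128$.

For $x_s\le n<x_{s+1}$, both the sum and the maximum in the statement are
comparable to $f(x_s)+n/g(x_{s+1})$. This is at most $2f(n)$. It is at least
$f(n)/16$, because $f(x_{s+1})=16f(x_s)$ or $g(x_{s+1})=16g(x_s)$.

\begin{definition}
A {\it system of lines} is a disjoint union of copies of $\Z$, called lines.
We write its points as $(\xi,u)$, where $\xi$ is a line and $u\in\Z$.
We consider only permutations that map each line isometrically onto a line.
For such a permutation $g$, let $\|g\|$ be the supremum over $\xi$ of the
absolute value of the second coordinate of $g(\xi,0)$.
\end{definition}
Note that $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$.

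\begin{lemma}\label{carne}
Let $G$ act on a system of lines, with $\|g\|\le4+4l(g)/k$ for all $g$ and
some $k\ge1$. Let $n\ge2$. Suppose there is a set of at most $Cn$ lines such
that the supremum defining $\|W_n\|$ is always attained on a line $\xi$ with
$\xi$ and $W_n\xi$ in this set. Then
$$\E\|W_n\|\le C\bigl(1+\sqrt{n\ln n}/k\bigr).$$
\end{lemma}
\pf The measure $\mu$ defines a symmetric Markov chain on the points of the
system. By the Carne--Varopoulos inequality \cite{Ca}, its $n$-step
transition probability between points at graph distance $d$ is at most
$2e^{-d^2/2n}$. Put $d=\sqrt{8n\ln n}$. If $\|W_n\|>4+4\lambda d/k$, then
$W_n$ moves some point $(\xi,0)$ to a point at graph distance greater than
$d$. Since $\|W_n\|\le Cn$, only $Cn^3$ pairs of points have to be
considered. So this event has probability at most $C/n$, and the lemma
follows.

\medskip
For a function $F$ on the vertices of a graph, the {\it energy} of $F$ is
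the sum of $(F(x)-F(y))^2$ over all edges $\{x,y\}$.

\begin{lemma}\label{box}
Let $F$ be a function on the grid $\{0,\dots,q-1\}^3$ with mean $\bar F$ and
energy $\En$. Then
$$\sum_x(F(x)-\bar F)^2\le Cq^2\En,\qquad \max_x(F(x)-\bar F)^2\le C\En.$$
\end{lemma}
\pf The eigenfunctions of the Laplacian are products of cosines, indexed by
$j\in\{0,\dots,q-1\}^3$. After normalization they are bounded by $Cq^{-3/2}$,
and the eigenvalues are at least $c|j|^2/q^2$. This gives the first
inequality. The second follows from the Cauchy--Schwarz inequality and
$\sum_{j\ne0}|j|^{-2}\le Cq$.

\section{Auxiliary groups acting on lines}

Recall that left-orderability passes to subgroups, extensions and countable
Cartesian products. Put $\rho_\pm(u)=\pm1-u$. These two reflections generate
an infinite dihedral group, and $(\rho_+\rho_-)^2(u)=u+4$.

Let $m$ be a positive multiple of $6$, let $q=2^{m/3}$ and $Y=\Z/2^m\Z$.
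For $0\le j\le m$, a {\it class of level $j$} is a coset of $2^jY$. A class
of level $j<m$ is the union of two classes of level $j+1$, its {\it halves}.
For a class $J\ne Y$ let $J'$ be the other half of the class of which $J$ is
a half. Choose signs $\eta(J)=\pm1$ such that
$$\eta(J')=\eta(1-J)=-\eta(J).$$
This is possible because $J\mapsto J'$ and $J\mapsto1-J$ are commuting
involutions without fixed points.

Consider the system with one line for each class $J\ne Y$, and four {\it extra}
lines. Define the following permutations. They act trivially where nothing is
said.
\begin{itemize}
\item For $x\in Y$, the involution $a_x$ acts on the line $J$ by $\rho_+$ if
$x\in J$, and by $\rho_-$ if $x\in J'$.
\item For $i=1,2,3$, the permutation $\tau_i$ maps $(J,u)$ to $(J+q^{i-1},u)$
and translates the $i$-th extra line by $1$.
\item $\tau_4$ translates each line $J$ by $4\eta(J)$, and the fourth extra
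line by $1$.
\item $r_0$ maps $(J,u)$ to $(1-J,u)$ and acts by $u\mapsto-u$ on the extra
lines.
\end{itemize}
We have $r_0\tau_ir_0=\tau_i^{-1}$, so $r_i=\tau_ir_0$ is an involution for
$1\le i\le4$. Put $r_5=a_0$.

\begin{definition}
$\Gamma_m$ is the group generated by the involutions $r_0,\dots,r_5$.
\end{definition}

Note that $\|r_i\|\le4$ and $a_x=\tau_1^xa_0\tau_1^{-x}$. For
$\omega\subset Y=\{0,\dots,2^m-1\}$ let $a_\omega$ be the product of the
$a_x$, $x\in\omega$, in increasing order. Then $l(a_\omega)\le5\cdot2^m$.

Let $\alpha$ be an integer-valued function on the classes of level less than
$m$. We identify it with the permutation that, for each such class $I$,
translates each half $J$ of $I$ by $4\eta(J)\alpha(I)$. These permutations
form an abelian group $A$, normalized by $\Gamma_m$. For $x\ne y$, the
commutator of $a_x$ and $a_y$ is non-trivial only on the two lines $J\ni x$,
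$J'\ni y$, and it belongs to $A$. So the products $a_\omega\alpha$ form a
metabelian group $B$, which is also normalized by $\Gamma_m$. Modulo $B$ the
$\tau_i$ commute. Hence every $\gamma\in\Gamma_m$ has the form
\begin{equation}\label{form}
\gamma=a_\omega\alpha\,\tau_1^{v_1}\tau_2^{v_2}\tau_3^{v_3}\tau_4^{v_4}r_0^{v_0},
\qquad v_0\in\{0,1\}.
\end{equation}
The $v_i$ are determined by the action on the extra lines, and
$|v_i|\le\|\gamma\|$ for $i\ge1$. In particular, $\Gamma_m$ has derived length
at most $4$.

In a word for $\gamma$, the parity of the number of letters $r_i$ depends only
on $\gamma$. For $i\le4$ these parities are determined by $v_0,\dots,v_4$. The
number of letters $r_5$ is odd exactly when $\gamma$ reverses the direction of
the lines of level $1$. Let $\Gamma_m^+$ be the subgroup where all six parities
are even.

\begin{lemma}\label{order}
The group $\Gamma_m^+$ is left-orderable.
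\end{lemma}
\pf On $\Gamma_m^+$ the map $(v_1,\dots,v_4)$ is a homomorphism to $\Z^4$.
Its kernel $B_0$ consists of elements $a_\omega\alpha$ with $|\omega|$ even.
Let $B_j\subset B_0$ be the subgroup acting trivially on the lines of levels
$1,\dots,j$. Thus $B_m$ is trivial.

If $a_\omega\alpha$ acts trivially on the line $J$, then it contains an even
number of factors $\rho_+$ there, so $|\omega\cap J|$ is even. Hence for
$a_\omega\alpha\in B_j$ the number $|\omega\cap I|$ is even for every class $I$
of level $j$; for $j=0$ this was noted above. This number counts the
reflections applied to each half of $I$. So $B_j$ acts by translations on the
lines of level $j+1$, and $B_j/B_{j+1}$ is free abelian.

\medskip
The next lemma says that all the lines can be adjusted in parallel.

\begin{lemma}\label{length}
For every $\gamma\in\Gamma_m$ we have $l(\gamma)\le C(\|\gamma\|+m2^m)$.
\end{lemma}
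\pf By (\ref{form}), multiplication by words of total length
$C(\|\gamma\|+2^m)$ turns $\gamma$ into an element of $A$.

Next we make the values of this element divisible by $4$. Let $S$ be a set of
classes of level $j<m$. For each $I\in S$ choose a point in the half with
$\eta=1$ and a point in the other half. Let $\omega$ and $\omega'$ be the two
resulting sets. The commutator $a_\omega a_{\omega'}a_\omega^{-1}a_{\omega'}^{-1}$
lies in $A$. It equals $1$ on $S$ and $0$ on the other classes of level $j$.
It equals $0$ on classes of higher level, since each of them contains at most
one chosen point. We treat the levels $j=m-1,\dots,0$ in this order, using at
most three such commutators for each. The total length is $Cm2^m$. We are left
with an element $4\nu\in A$, where
$$\max|\nu|\le M:=C(\|\gamma\|+m2^m).$$

We claim that for any function $d$ on the classes with values in $\{0,4\}$
there are $\omega_1,\dots,\omega_8\subset Y$ such that
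\begin{equation}\label{eight}
\sum_{i=1}^8(-1)^{|\omega_i\cap I|}=d(I)\qquad\mbox{for every class }I.
\end{equation}
It suffices to find vectors $\sigma_I\in\{\pm1\}^8$ with coordinate sum $d(I)$,
such that $\sigma_I=\sigma_J\sigma_{J'}$ coordinatewise whenever $J,J'$ are the
halves of $I$. Indeed, we can then let $\omega_i$ be the set of $x$ for which
the $i$-th coordinate of $\sigma_{\{x\}}$ is $-1$.

Choose any $\sigma_Y$ with the required sum. Given $\sigma_I$, let the pair
$(\sigma_J,\sigma_{J'})$ take the value $(\kappa,\kappa')\in\{\pm1\}^2$ at
$$\bigl(8+\kappa\,d(J)+\kappa'd(J')+\kappa\kappa'd(I)\bigr)/4$$
coordinates. These four numbers are non-negative integers. The two with
$\kappa\kappa'=1$ add up to $(8+d(I))/2$, which is the number of coordinates
where $\sigma_I=1$, and similarly for $\kappa\kappa'=-1$. So we can arrange
$\sigma_I=\sigma_J\sigma_{J'}$. The coordinate sums of $\sigma_J$ and
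$\sigma_{J'}$ are $d(J)$ and $d(J')$. This proves (\ref{eight}).

The element $a_\omega\tau_4^Na_\omega^{-1}$ translates the fourth extra line by
$N$. On the lines $J$ it acts as the element $I\mapsto N(-1)^{|\omega\cap I|}$
of $A$. Take eight such conjugates of $\tau_4^N$ and eight of $\tau_4^{-N}$. By
(\ref{eight}) we obtain any element of $A$ with values in $\{0,\pm4N\}$, by a
word of length $C(2^m+N)$. Using $N=1,2,4,\dots$ and the binary expansions of
the numbers $|\nu(I)|$, we get
$$l(4\nu)\le C(2^m\ln M+M)\le C(m2^m+M).$$
The lemma is proved.

\medskip
We need one more group. Consider words in eight letters $t,z,b_0,\dots,b_5$ and
their inverses. The {\it shift} of a word is its exponent sum in $t$. Its
{\it range} is the maximal absolute value of the shift of a prefix. Put
$b_{i,x}=t^xb_it^{-x}$. In all our groups $z$ commutes with $t$. So a word of
shift $X$ and range $R$ can be rewritten as a product of factors $z^{\pm1}$ and
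$b_{i,x}^{\pm1}$ with $|x|\le R$, followed by $t^X$. We call $i$ the {\it type}
of $b_{i,x}$.

\begin{definition}
$K$ is the group generated by the following permutations of the system of lines
$(i,x)$, where $0\le i\le5$ and $x\in\Z$. The element $t$ maps $((i,x),u)$ to
$((i,x+1),u)$. The element $z$ translates every line by $2$. The element $b_i$
translates the line $(i,0)$ by $1$, acts by $u\mapsto-u$ on the line $(i,1)$,
and is trivial elsewhere.
\end{definition}

An element of shift $0$ changes the parity of $u$ on the line $(i,x)$ exactly
when it contains an odd number of factors $b_{i,x}^{\pm1}$. The same condition
means that it reverses the line $(i,x+1)$. In particular, a word that is trivial
in $K$ has shift $0$ and contains each $b_{i,x}^{\pm1}$ an even number of times.

\begin{lemma}\label{base}
The group $K$ is left-orderable. If $g\in K$ is given by a word of range $R$, then
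it is also given by a word $w_0\cdots w_5z^\zeta t^X$ of range at most $R+1$ and
length at most
$$C\bigl((R+1)\ln(\|g\|+2)+\|g\|\bigr),$$
where each $w_i$ is a word of shift $0$ in $t,z,b_i$.
\end{lemma}
\pf The shift $X$ and the exponent sum $\zeta$ of $z$ can be read off from the
action on distant lines. They define a homomorphism $K\to\Z^2$. An element of the
kernel acts non-trivially on finitely many lines. Order the lines by $x$, and then
by $i$. On the first line where the element is non-trivial it is a translation,
since reversing $(i,x+1)$ forces a change of parity on $(i,x)$. Call the element
positive if this translation is positive. This defines a left order on the kernel,
so $K$ is left-orderable.

Write $g=g_1z^\zeta t^X$. Then $2|\zeta|\le\|g\|$ and $\|g_1\|\le2\|g\|$, and
$g_1$ is trivial on the lines with $x\notin[-R,R+1]$. We produce the action of
$g_1$ on the lines $(i,x)$ for one $i$ at a time. For $\omega\subset[-R-1,R+1]$
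let $b_\omega$ be the product of the $b_{i,x}$, $x\in\omega$, in increasing order.
Its length is at most $C(R+1)$.

After multiplication by a suitable $b_\omega$, each of these lines is translated
by an even number. The element $b_{i,x}^2$ only translates the line $(i,x)$ by $2$.
So a further word of length $C(R+1)$ makes all these numbers divisible by $4$.
Finally, $z^Nb_\omega z^{-N}b_\omega^{-1}$ translates the lines $(i,x+1)$,
$x\in\omega$, by $4N$, and is trivial elsewhere. We use it with
$N=\pm1,\pm2,\pm4,\dots$, according to the binary expansions.

\section{Examples of drift}

Let $k_s$ be powers of two with $k_{s+1}\ge8k_s$, let $m_s$ be positive multiples
of $6$, and put $h_s=k_sm_s2^{m_s}$. Let $\Omega_s$ be the union of $8k_s$ copies
of the system of lines of $\Gamma_{m_s}$, indexed by $p\in\Z/8k_s\Z$. Our letters
act on $\Omega_s$ as follows. The letter $t$ maps the copy $p$ identically onto the
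copy $p+1$. The letter $z$ acts trivially. The letter $b_i$ acts by $r_i$ on the copy
$ik_s$ and trivially on the others.

\begin{definition}
$G$ is the group generated by $t,z,b_0,\dots,b_5$, acting simultaneously on the system
of lines of $K$ and on all the $\Omega_s$.
\end{definition}

An element $g$ of shift $X$ maps the copy $p$ in $\Omega_s$ to the copy $p+X$ by an
element $g_{s,p}\in\Gamma_{m_s}$. The factor $b_{i,x}$ acts only on the copy $x+ik_s$.
Therefore
\begin{equation}\label{apart}
\mbox{if $i\ne j$ and $b_{i,x}$, $b_{j,y}$ act on the same copy in $\Omega_s$,
then $|x-y|\ge k_s$.}
\end{equation}
Since the $r_i$ are involutions, it follows that $l(g_{s,p})\le1+l(g)/k_s$.

\begin{lemma}\label{algebra}
The group $G$ is left-orderable and solvable of derived length at most $5$.
\end{lemma}
\pf If $g$ is trivial in $K$, it has shift $0$ and contains each $b_{i,x}^{\pm1}$ an
even number of times. So all $g_{s,p}$ lie in $\Gamma_{m_s}^+$. Thus the kernel of
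$G\to K$ embeds in a product of groups $\Gamma_{m_s}^+$, and we apply Lemmas
\ref{order} and \ref{base}. The elements of shift $0$ form a subgroup of a product of
groups $\Gamma_{m_s}$ and infinite dihedral groups. This bounds the derived length.

\begin{lemma}\label{indep}
Fix $s$ and elements $\gamma_p\in\Gamma_{m_s}^+$ of length at most $M$, for
$p\in\Z/8k_s\Z$. There is $g\in G$ with $l(g)\le Ck_sM$ which is trivial in $K$ and on
all $\Omega_{s'}$, $s'\ne s$, and satisfies $g_{s,p}=\gamma_p$ for all $p$.
\end{lemma}
\pf Put $k=k_s$. Consider the free product of six groups of order $2$, with generators
$r_0,\dots,r_5$. Its commutator subgroup has finite index. So it is undistorted, and it
is generated by a finite symmetric set of elements $v[r_i,r_j]v^{-1}$ with $i\ne j$.
Any word for $\gamma_p$ lies in this subgroup. Hence each $\gamma_p$ is a product of at
most $CM$ elements of this fixed set.

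It therefore suffices to realize, by a word of length $Ck$, one element
$v[r_i,r_j]v^{-1}$ on all copies in a set $P$ and the identity on the other copies. We
may assume that $P$ lies in one of the eight intervals $[0,k),\dots,[7k,8k)$. Put
$$\beta_i=\prod_{p\in P}b_{i,p-ik},\qquad \beta_j^*=\beta_j\,t^k\beta_jt^{-k},\qquad
g=v(\beta)\,[\beta_i,\beta_j^*]\,v(\beta)^{-1},$$
where $v(\beta)$ is obtained from $v$ by substituting $\beta_0,\dots,\beta_5$ for
$r_0,\dots,r_5$. Then $l(g)\le Ck$.

On $\Omega_s$, the element $\beta_i$ acts by $r_i$ on the copies in $P$, and $\beta_j^*$
acts by $r_j$ on the copies in the disjoint union of $P$ and $P+k$. So $g$ acts as
required. On $\Omega_{s'}$ with $s'<s$ we have $t^k=1$, so $\beta_j^*=\beta_j^2=1$. On
$\Omega_{s'}$ with $s'>s$ the elements $\beta_i$ and $\beta_j^*$ commute by (\ref{apart}),
since the positions occurring in them differ by less than $7k<k_{s'}$. In $K$ they act on
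different lines, so they commute as well.

\begin{proposition}\label{upper}
For every admissible measure on $G$ and all $n\ge2$,
$$L_n\le C\sqrt n(\ln n)^{3/2}+C\sum_s\min(n/k_s,h_s).$$
\end{proposition}
\pf Fix a word of length at most $\lambda$ for each possible step, and let $w$ be the
resulting word for $W_n$. Let $R$ be its range. The shift of $W_n$ performs a symmetric
random walk on $\Z$ with steps at most $\lambda$, so $\E R\le C\sqrt n$.

Let $w'$ be the word given by Lemma \ref{base} for the image of $W_n$ in $K$. The norm of
this image is at most $Cn$. Its expectation is at most $C\sqrt{n\ln n}$, by Lemma
\ref{carne} with $k=1$ and the lines with $|x|\le Cn$. So the expected length of $w'$ is
at most $C\sqrt n\ln n$.

The element $g=ww'^{-1}$ of $G$ is trivial in $K$, so all $g_{s,p}$ lie in
$\Gamma_{m_s}^+$. It is given by a word of range at most $R+1$. If $k_s>2R+2$, then by
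(\ref{apart}) each $g_{s,p}$ is a power of a single $r_i$, and so it is trivial. Put
$$M_s=\max_p\,l\bigl((W_n)_{s,p}\bigr).$$
Each block $w_i$ of $w'$ acts on each copy by $1$ or $r_i$. Hence $l(g_{s,p})\le M_s+6$.
By Lemma \ref{indep},
\begin{equation}\label{sum}
l(g)\le C\sum_{k_s\le2R+2}k_s(M_s+6)\le C(R+1)+C\sum_sk_s\max(M_s-1,0).
\end{equation}
We estimate the terms of the last sum in two ways.

First, suppose that $k_s\ge8\lambda$. Cut the walk each time its shift has changed by at
least $k_s/4$ since the previous cut. Within one part, the shifts of prefixes differ by
less than $k_s$. By (\ref{apart}), a part contributes at most one generator to each copy.
So $M_s-1$ is at most the number of cuts. The increments of the shift over the parts are
orthogonal, so the expected number of cuts is at most $16\lambda^2n/k_s^2$. If
$k_s<8\lambda$, we simply use $M_s\le\lambda n$. In both cases
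$$\E\bigl[k_s\max(M_s-1,0)\bigr]\le Cn/k_s.$$
We use this bound when $n/k_s<h_s$.

Second, suppose that $k_sh_s\le n$. Then $\Omega_s$ has at most $8n$ lines. The action on
$\Omega_s$ satisfies the assumptions of Lemma \ref{carne} with $k=k_s$. Together with
Lemma \ref{length} this gives
$$\E[k_sM_s]\le C\bigl(h_s+\sqrt{n\ln n}\bigr).$$
There are at most $C\ln n$ such indices $s$. Taking expectations in (\ref{sum}) completes
the proof.

\medskip
To treat all measures at once in the lower bound, we compare energies, in the spirit of
\cite{PS}.

\begin{proposition}\label{lower}
For every admissible measure on $G$ and all $n,s$,
$$H_n\ge c\min(n/k_s,h_s)-C\ln(n+1).$$
\end{proposition}
\pf Choose $d$ such that $\mu_*=(\frac12\delta_e+\frac12\mu)^{*d}$ charges the generators
of $G$ and their inverses. Conditioning on the number of $\mu$-steps shows that the entropy
of $\mu_*^{*n}$ is at most $dH_n+\ln(dn+1)$. Fix $s$ and omit it from the notation. Pass to
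the quotient of $G$ acting on $\Omega_s$, which can only decrease entropy. Let $H_n^*$ be
the entropy of the $\mu_*$-walk on this quotient. By Lemma \ref{general} it suffices to find
$N\le Ckh$ with $H_N^*\ge ch$.

In the quotient $b=b_5$ is an involution. So for some $\varepsilon>0$ independent of $s$,
$$\mu_*=(1-\varepsilon)\mu_1+\tfrac\varepsilon2(\delta_e+\delta_b),$$
where $\mu_1$ is symmetric and $(1-\varepsilon)\mu_1$ gives weight at least $\varepsilon$ to
$e$ and to each generator. We call a step drawn from the second term {\it marked}. The
{\it skeleton} consists of the set of marked times and the values of all the other steps.
In this proof we multiply the steps from right to left, which does not change the law of
their product.

{\it Reduction to one line.} Let $\Xi=\Z/8k\Z\times Y$. We identify $(p,x)\in\Xi$ with the
line of the class $\{x\}$ in the copy $p$. The group permutes these lines and preserves their
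division into pairs $J,J'$. Let $D$ be the isometry group of $\Z$, and let $g|_\xi\in D$ be
the map induced by $g$ from the line $\xi$ to the line $g\xi$.

The element $b$ fixes every $\xi\in\Xi$. It acts by $\rho_+$ on the line $o=(5k,0)$, by
$\rho_-$ on the line paired with $o$, and trivially on the other lines of $\Xi$. Thus the
skeleton determines the trajectory of each $\xi$, and each marked step affects only one pair.
Choose one $\xi$ from each pair. Given the skeleton, the corresponding variables $W_N|_\xi$
are independent. Averaging over two complementary choices gives
$$H_N^*\ge\frac12\sum_{\xi\in\Xi}H\bigl(W_N|_\xi\bigm|\mbox{skeleton}\bigr).$$
Let $W'$ be a second walk with the same skeleton and independent marked steps. The entropy of
a variable is at least minus the logarithm of the probability that two independent copies
agree. So by Jensen's inequality
\begin{equation}\label{coll}
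H_N^*\ge-\frac{|\Xi|}2\ln\pi_N,\qquad
\pi_N=\frac1{|\Xi|}\sum_{\xi\in\Xi}\Pr\bigl[W_N|_\xi=W'_N|_\xi\bigr].
\end{equation}

{\it A Markov chain.} The pair $\bigl(W_n\xi,\ W_n|_\xi(W'_n|_\xi)^{-1}\bigr)$ is a Markov
chain on $\Xi\times D$. Steps $g$ and $g'$ of the two walks act on it by
$$(\xi,\delta)\mapsto\bigl(g\xi,\ g|_\xi\,\delta\,(g'|_\xi)^{-1}\bigr).$$
The inverse map is given by $(g^{-1},g'^{-1})$, which has the same probability. So the
transition operator $T$ is symmetric. Let $\theta\in D$ be the translation by $4$. The chain
stays in place with probability at least $\varepsilon$, and crosses each of the following
edges with probability at least $\varepsilon/4$:
\begin{itemize}
\item[(a)] from $(\xi,\delta)$ to $(g\xi,\delta)$, for $g\in\{t,b_0,b_1,b_2,b_3\}$;
\item[(b)] from $(o,\delta)$ to $(o,\rho_+\delta)$;
\item[(c)] from $((4k,x),\delta)$ to $((4k,1-x),\theta\delta\theta^{-1})$, where $\delta$ is
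a reflection and $x$ is one of the $q^3/2$ points with $\eta(\{1-x\})=1$. These come from $b_4$.
\end{itemize}
Let $\En(F)$ be the energy of a function $F$ on this graph. Since
$T^2\ge\varepsilon^2/4$ on each edge,
\begin{equation}\label{decay}
\|F\|_2^2-\|TF\|_2^2=\langle(1-T^2)F,F\rangle\ge c\,\En(F).
\end{equation}

{\it A Nash inequality.} We show that for finitely supported $F$
\begin{equation}\label{nash}
\|F\|_2^2\le Ck|\Xi|\,\En(F)+\frac{\|F\|_1^2}{2\sqrt q\,|\Xi|}.
\end{equation}
Let $\En_\delta$ be the energy of the edges (a) in the layer $\Xi\times\{\delta\}$. Let
$F_\delta$ be the mean of $F((4k,x),\delta)$ over $x\in Y$. For $i=1,2,3$, the points $(4k,x)$
and $(4k,x+q^{i-1})$ are joined in the layer by a path of length $8k+2$, which uses $b_0$ and
then $b_i$. Each edge is used a bounded number of times by these paths. Identify $Y$ with the
grid by writing $x$ in base $q$. Then $x\mapsto F((4k,x),\delta)$ has energy at most
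$Ck\En_\delta$ on the grid. Every point of $\Xi$ is within $4k$ steps of the copy $4k$. So
Lemma \ref{box} gives
\begin{equation}\label{layer}
\max_\xi\bigl(F(\xi,\delta)-F_\delta\bigr)^2\le Ck\En_\delta,\qquad
\sum_x\bigl(F((4k,x),\delta)-F_\delta\bigr)^2\le Ckq^2\En_\delta.
\end{equation}

For $\delta,\delta'\in D$ let $\En_{\delta,\delta'}$ be the energy of all edges within and
between the two layers. The edge (b) and the first inequality in (\ref{layer}) give
\begin{equation}\label{jumpb}
(F_\delta-F_{\rho_+\delta})^2\le Ck\,\En_{\delta,\rho_+\delta}.
\end{equation}
Let $\delta$ be a reflection and $\delta'=\theta\delta\theta^{-1}$. Summing over the $q^3/2$
disjoint edges (c) and using the second inequality in (\ref{layer}), we get
\begin{equation}\label{jumpc}
(F_\delta-F_{\delta'})^2\le C(k/q)\,\En_{\delta,\delta'}.
\end{equation}

Divide the reflections into groups $\{\theta^j\delta\theta^{-j}:0\le j<\sqrt q\}$, and add to
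each group its image under left multiplication by $\rho_+$. This divides $D$ into blocks of
$2\sqrt q$ elements. Let $\En_U$ be the energy of the edges inside $\Xi\times U$, for a block
$U$. By (\ref{jumpc}) and the Cauchy--Schwarz inequality, any two reflections
$\delta,\delta_0\in U$ satisfy $(F_\delta-F_{\delta_0})^2\le Ck\En_U/\sqrt q$. Together with
(\ref{layer}) and (\ref{jumpb}) this gives
$$\sum_{\xi\in\Xi,\ \delta\in U}\bigl(F(\xi,\delta)-F_{\delta_0}\bigr)^2\le Ck|\Xi|\,\En_U.$$
The left side does not increase if $F_{\delta_0}$ is replaced by the mean of $F$ on
$\Xi\times U$. Summing over the blocks proves (\ref{nash}).

{\it Conclusion.} Let $\phi$ be the indicator of $\Xi\times\{e\}$. Then
$\|T^n\phi\|_1=|\Xi|$ and $\|T^n\phi\|_2^2=|\Xi|\pi_{2n}$. Applying (\ref{decay}) and
(\ref{nash}) to $T^n\phi$, we obtain
$$\pi_{2n}-\frac1{2\sqrt q}\le C_1k|\Xi|\,(\pi_{2n}-\pi_{2n+2})$$
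with an integer $C_1\ge1$ independent of $s$. Hence
$$\pi_{2n}\le\frac1{2\sqrt q}+\exp\Bigl(-\frac n{C_1k|\Xi|}\Bigr).$$
Take $N=2C_1k|\Xi|m=16C_1kh$. Then $\pi_N\le\frac122^{-m/6}+e^{-m}\le2^{-m/6}$. By
(\ref{coll}), $H_N^*\ge c|\Xi|m=8ch$. The proposition is proved.

\medskip
The two propositions give the main result.

\begin{theorem}
Let $f$ be a positive function on the positive integers with
$f(n)\ge c\sqrt n(\ln n)^{3/2}$. The following are equivalent.
\begin{enumerate}
\item $f(n)\asymp L_n$ for some admissible measure on some group.
\item $f$ is equivalent to a non-decreasing concave function on $[0,\infty)$ with
non-negative values.
\item There is a left-orderable solvable group, with at most $8$ generators and of derived
length at most $5$, such that
$$L_n\asymp H_n\asymp f(n)$$
for every admissible measure on it.
\end{enumerate}
\end{theorem}
\pf Clearly 3 implies 1, and 1 implies 2 by Lemma \ref{general}. Let $f$ be non-negative,
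non-decreasing and concave. Then $f(x)/x$ is non-increasing.

If $f(x)/x$ has a positive limit, take the wreath product with base $\Z^3$ and lamps $\Z$. It
is left-orderable and metabelian. It maps onto the lamplighter group over $\Z^3$, where every
admissible measure has linear entropy \cite{KV}. So $L_n\asymp H_n\asymp n$.

Otherwise choose $k_s$ and $m_s$ by Lemma \ref{scales}, and let $G$ be the corresponding group.
It has the required algebraic properties by Lemma \ref{algebra}. By Propositions \ref{upper}
and \ref{lower} and Lemma \ref{general}, for large $n$
$$cf(n)\le H_n\le CL_n\le Cf(n).$$
For the remaining values of $n$ all three quantities are positive.

\begin{corollary}
For every $\beta\in[1/2,1]$ there is a finitely generated left-orderable solvable group on
which $L_n\asymp n^\beta$ for every admissible measure.
\end{corollary}
\pf For $\beta=1/2$ take $\Z$. For $\beta>1/2$ apply the theorem.

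\begin{thebibliography}{99}
\bibitem{AV} G. Amir, B. Vir\'ag, Speed exponents of random walks on groups,
Int. Math. Res. Not. 2017, no. 9, 2567--2598.
\bibitem{Br} J. Brieussel, About the speed of random walks on solvable groups,
arXiv:1505.03294.
\bibitem{BZ} J. Brieussel, T. Zheng, Speed of random walks, isoperimetry and compression of
finitely generated groups, Ann. of Math. 193 (2021), 1--105; arXiv:1510.08040.
\bibitem{Ca} T. K. Carne, A transmutation formula for Markov chains,
Bull. Sci. Math. 109 (1985), 399--405.
\bibitem{Er} A. Erschler (Dyubina), On the asymptotics of drift, arXiv:math/0101031.
\bibitem{JK} L. Jacoboni, P. Kropholler, Soluble groups with no $\Z\wr\Z$ sections,
arXiv:1805.11497.
\bibitem{KV} V. A. Kaimanovich, A. M. Vershik, Random walks on discrete groups: boundary and
entropy, Ann. Probab. 11 (1983), 457--490.
\bibitem{KR} S. Kionke, J. Raimbault, On geometric aspects of diffuse groups (with an appendix
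by N. Dunfield), arXiv:1411.6449.
\bibitem{LM} A. Le Boudec, N. Matte Bon, Some torsion-free solvable groups with few
subquotients, arXiv:2206.06689.
\bibitem{LP} J. R. Lee, Y. Peres, Harmonic maps on amenable graphs and a diffusive lower bound
for random walks, Ann. Probab. 41 (2013), 3392--3419.
\bibitem{PS} C. Pittet, L. Saloff-Coste, On the stability of the behavior of random walks on
groups, J. Geom. Anal. 10 (2000), 713--737.
\end{thebibliography}

\end{document}
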